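\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Cb}{\bar C}

\begin{document}

\title{Classical aging of quantum spin glasses of rotors without an aging ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The slow dynamics of mean field quantum spin glasses is believed to be classical. For rotors this has been argued to second order in the self-interaction $u$, assuming a separation of time scales and a particular scaling of the response under time reparametrizations. We give a version of this result that needs neither assumption. Every solution of the infinite range Schwinger-Keldysh problem obeys $\hbar J\int R(t,s)^2ds\le 2C(t,t)$, where $J$ is the disorder strength and $R$ and $C$ are the response and correlation. This holds at all times, for any $u$, at any temperature including zero, and with or without a bath. The constant cannot be lowered below $16/3\pi$. As a result, the response on time scales longer than $\tau$ drops out of the quantum vertex at least as fast as $\tau^{-1/2}$. We define the aging modes as the eigenfunctions of $C$ with a large eigenvalue $c$. For these modes we derive the reparametrization scaling of the response as an upper bound, and show that the fluctuation dissipation relation has the classical form up to relative order $(\hbar/Jc)^2$. We also show, non-perturbatively in $u$, that their full Keldysh generating functional is within $O(\hbar/Jc)$ of that of a classical probability distribution. The results that do not refer to the vertex also hold for Ising and $SU(2)$ spins.
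\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A glass keeps evolving on time scales that grow with its age. In classical mean field models the slow part of this evolution obeys an out of equilibrium fluctuation dissipation relation (OEFDR), in which the bath temperature $T$ is replaced by an effective temperature $T/X$ \cite{CK,BCKM}. In many glasses the fast motion at low temperature is dominated by quantum fluctuations \cite{CM}. One would like to know what trace they leave on the slow motion.

The accepted answer is that they only change parameters. Cugliandolo and Lozano found a classical OEFDR in the quantum $p$-spin model, and likened the onset of aging to decoherence \cite{CL}. Kennett and Chamon explained this with the reparametrization group (R$p$G) \cite{KC}. Kennett, Chamon and Ye (KCY) then treated the glass of $M$ component rotors \cite{KCY,RSY}. They expanded the dynamical equations to second order in the self-interaction $u$, and found that the terms with an explicit $\hbar$ are R$p$G irrelevant. The reparametrization argument was later extended to short range models \cite{CKCC}. Biroli and Parcollet found a classical OEFDR for $SU(N)$ spins at large $N$ \cite{BP}. More recently Lang, Sachdev and Diehl recovered the Parisi algebra from the Keldysh equations, assuming a strong hierarchy of time scales \cite{LSD}.

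All of these analyses start from an assumed form for the long time solution. The correlation $C$ and response $R$ are split into stationary and aging parts, and the aging response is taken to scale as a time derivative of $C$. Irrelevance then follows by power counting. This leaves open whether some other kind of solution could keep its quantum character, especially at $T=0$, where there is no thermal noise to destroy coherence. The question matters because the usual aging scenario has been challenged even for classical mean field models \cite{Bern,FFR}. The general bound of Cugliandolo, Dean and Kurchan needs no ansatz, but it concerns classical dissipative dynamics \cite{CDK}.

In this paper we work with an arbitrary solution of the infinite range problem. Our starting point is that the field which a rotor feels from the others has the same covariance as the rotor itself. Together with the uncertainty relation, this implies
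\begin{equation}
\hbar J\int_0^t R(t,s)^2\,ds\le 2\,C(t,t).
\label{main}
\end{equation}
The response field therefore has scaling dimension at least $1/2$. The R$p$G analysis assumes dimension $1$, but the quantum vertex has three response legs and one time integral, so any dimension above $1/3$ makes it irrelevant. We then go beyond diagrams. We identify the aging degrees of freedom directly from $C$, and bound their response and their commutators. Finally we construct a classical probability distribution that reproduces their Keldysh generating functional with an explicit error.

Several of our tools are known. The shift formula of section \ref{sec:shift} is an operator form of the Cameron-Martin and Novikov formulas \cite{Nov}. The resulting bound of a response by a variance is an inequality of Cram\'er-Rao type \cite{TWC,FRI}. The stationary form of Eq.~(\ref{contract}) below is the familiar stability condition of the mean field solution \cite{SZ,HSM}. The detector construction of section \ref{sec:stat} comes from full counting statistics \cite{NK}. Decoherence of coarse grained histories by a thermal bath is well understood \cite{GH}, and disorder has recently been shown to make the collective spin of an isolated system classical \cite{PCRR}. To our knowledge, Eq.~(\ref{main}) and its consequences for aging are new.

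Section \ref{sec:model} defines the model and its single site form. Section \ref{sec:dyn} derives the exact inequalities and sets up the expansion in $u$. Section \ref{sec:para} tests the inequalities in the paramagnet, and section \ref{sec:glass} applies them to the aging regime. Section \ref{sec:disc} treats other spins and lists what remains open.

\section{The Model}
\label{sec:model}

\subsection{The rotors and the bath}

Each of $N$ sites carries an $M$ component coordinate $\mathbf S_i$ with conjugate momentum $\mathbf P_i$. The Hamiltonian is
\begin{equation}
H=\sum_i H_{R,i}-\sum_{i<j}J_{ij}\,\mathbf S_i\cdot\mathbf S_j
+\sum_i\left(H_{B,i}-\mathbf S_i\cdot\mathbf X_i\right),
\qquad
H_R=\frac g2\mathbf P^2+\frac{m^2}{2}\mathbf S^2+\frac u2(\mathbf S^2)^2 .
\label{ham}
\end{equation}
The couplings $J_{ij}$ are independent Gaussian variables with zero mean and variance $J^2/N$, where $J>0$. Up to conventions for signs and factors, this is the model of KCY.

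Every spin component has its own bath of oscillators, with Hamiltonian $H_B$, force $X$ and spectral density $I(\omega)$. The bath enters through the kernels \cite{FV}
\begin{equation}
\nu(t)=\hbar\int_0^\infty\! d\omega\,I(\omega)\coth\frac{\hbar\omega}{2T}\cos\omega t,
\qquad
\eta(t)=2\theta(t)\int_0^\infty\! d\omega\,I(\omega)\sin\omega t .
\end{equation}
We require only that $\nu(0)$ and $\eta_0=2\int d\omega\,I(\omega)/\omega$ be finite. This covers the ohmic bath $I=(\gamma/\pi)\,\omega e^{-\omega/\Lambda}$ at any $T\ge0$, as well as the isolated system $I=0$.

At $t=0$ the baths are thermal. The rotors are in a product of identical $O(M)$ invariant states of finite energy, independent of the baths and of the disorder.

\subsection{Disorder average and the single site problem}

We define the correlation and response from the disorder averaged function $\av{S_\mu(t)S_\nu(s)}=\delta_{\mu\nu}G(t,s)$ by
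\begin{equation}
G(t,s)=C(t,s)-\frac{i\hbar}{2}\left[R(t,s)-R(s,t)\right],
\end{equation}
with $C$ and $R$ real and $R(t,s)=0$ for $t<s$.

For $N\to\infty$ the average over disorder on the closed time path leads to a self-consistent action for one site \cite{KCY,BP,BM}. No expansion in $u$ is involved at this stage. The exchange and bath terms in that action are quadratic in the spin, and together they form the influence functional of a Gaussian quantum field $\boldsymbol\Xi(t)$ \cite{FV}. In operator language the single site problem is
\begin{equation}
H(t)=H_R-\mathbf S\cdot\boldsymbol\Xi(t),\qquad
\av{\Xi_\mu(t)\Xi_\nu(s)}=\delta_{\mu\nu}\Big\{\nu(t-s)-\frac{i\hbar}{2}[\eta(t-s)-\eta(s-t)]+J^2G(t,s)\Big\}.
\label{site}
\end{equation}
The field has zero mean and c-number commutators, and its initial state is independent of the rotor. As in the earlier work, we take Eq.~(\ref{site}) to define the model at $N=\infty$. We consider any solution with continuous $G$.

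Fix an arbitrary final time $t_f$. For real $M$ component functions on $[0,t_f]$ we write $(f,k)=\int \mathbf f\cdot\mathbf k\,dt$ and $\|f\|^2=(f,f)$. We also write $S(f)=\int\mathbf f(t)\cdot\mathbf S(t)\,dt$, where $\mathbf S(t)$ is the Heisenberg operator, and define $\Xi(f)$ in the same way. Kernels act as integral operators, so that $C(f,f)\equiv(f,Cf)=\av{S(f)^2}$.

Since $\nu$ is a positive kernel, the symmetrized covariance $D$ of $\Xi$ satisfies
\begin{equation}
D=\nu+J^2C\ \ge\ J^2C .
\label{selfcons}
\end{equation}
This is the only consequence of self-consistency that we use.

Our estimates are expressed through
\begin{equation}
\Cb=\sup_tC(t,t),\qquad \tau_Q=\frac{\hbar}{J\Cb}.
\end{equation}
The Appendix shows that $\Cb$ is finite for $u>0$. By the Cauchy-Schwarz inequality, $|C(t,s)|\le\Cb$ and $|R(t,s)|\le2\Cb/\hbar$.

\section{Dynamical equations}
\label{sec:dyn}

\subsection{Shifting the Gaussian field}
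\label{sec:shift}

Apply a c-number field to the single site, $H(t)\to H(t)-\mathbf h(t)\cdot\mathbf S$, leaving the statistics of $\Xi$ unchanged. Let $W[h]$ be the evolution operator up to $t_f$. Let $B$ be any operator built from rotor operators and evolution operators, for example a product of Heisenberg spins. The applied field turns $B$ into an operator $B_h$, and the linear response of $B$ is
\begin{equation}
R_B(s)=\left.\frac{\delta\av{B_h}}{\delta h(s)}\right|_{h=0}.
\end{equation}
The field appears only in the sum $\Xi+h$. Hence $B_h$ is obtained from $B$ by the substitution $\Xi\to\Xi+h$.

This substitution can be traded for a change of state. For real $k$ and $f$, the commutator terms in the Baker-Campbell-Hausdorff formula cancel, and
\begin{equation}
\av{e^{\Xi(k)/2}e^{i\Xi(f)}e^{\Xi(k)/2}}=\av{e^{\Xi(k)+i\Xi(f)}}
=e^{D(k,k)/2}\,\av{e^{i\Xi(f)+i(Dk,f)}} .
\end{equation}
The exponentials $e^{i\Xi(f)}$ span the functions of the field, and the rotor is initially independent of the field. For any real $x$ we therefore have
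\begin{equation}
\av{B_{xDk}}=e^{-x^2D(k,k)/2}\,\av{e^{x\Xi(k)/2}\,B\,e^{x\Xi(k)/2}} .
\label{shift}
\end{equation}
We need its first two derivatives at $x=0$.

Let $B$ be Hermitian, with variance $(\Delta B)^2$. Since $\av{\Xi}=0$, the first derivative gives
\begin{equation}
D(R_B,k)=\tfrac12\av{\{\Xi(k),B-\av B\}}\le\Delta B\,\sqrt{D(k,k)} .
\end{equation}
Choosing $k=R_B$, we obtain
\begin{equation}
D(R_B,R_B)\le(\Delta B)^2 .
\label{bessel}
\end{equation}

Next let $B$ be any operator of norm at most one. Write $\xi=\Xi(k)$ and $n=D(k,k)$. The second derivative of Eq.~(\ref{shift}) is
\begin{equation}
\tfrac14\av{(\xi^2-n)B}+\tfrac14\av{B(\xi^2-n)}+\tfrac12\av{\xi B\xi}-\tfrac12n\av B .
\end{equation}
The operator $\xi$ is Gaussian, so $\av{(\xi^2-n)^2}=2n^2$. The modulus of this expression is thus at most $(1+1/\sqrt2)\,n<2n$. The same estimate holds at every $x$, because $B_{xDk}$ also has norm at most one. Taylor's formula now gives
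\begin{equation}
\left|\tfrac12\av{B_h}+\tfrac12\av{B_{-h}}-\av B\right|\le\|h\|_D^2,
\qquad
\|h\|_D^2\equiv\sup_k\frac{(h,k)^2}{D(k,k)} .
\label{second}
\end{equation}
We have derived this for $h=Dk$, where $\|h\|_D^2=n$. Any $h$ of finite norm has the form $D^{1/2}v$ with $\|v\|=\|h\|_D$. It is a limit of fields $Dk$ in both $\|\cdot\|$ and $\|\cdot\|_D$, so Eq.~(\ref{second}) holds for all such $h$. Note that $\|\cdot\|_D$ is a Hilbert space norm.

\subsection{Exact inequalities for the response}
\label{sec:ineq}

Equations (\ref{selfcons}) and (\ref{bessel}) together give
\begin{equation}
J^2\,C(R_B,R_B)\le(\Delta B)^2 .
\label{closed}
\end{equation}
For $B=S(f)$ we have $R_B=R^Tf$, where $R^T$ is the transposed kernel, and $(\Delta B)^2\le C(f,f)$. As $f$ is arbitrary, this is the operator inequality
\begin{equation}
J^2\,R\,C\,R^T\le C .
\label{contract}
\end{equation}

Now take $B=A(t)$, a Hermitian observable of the rotor at a single time. The Kubo formula gives $R_A(s)=(i/\hbar)\av{[A(t),\mathbf S(s)]}$ for $s<t$, and $R_A(s)=0$ for $s>t$. Integrate this against $R_A$ itself. Using first the uncertainty relation and then Eq.~(\ref{closed}),
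\begin{equation}
\hbar\|R_A\|^2=i\av{[A(t),S(R_A)]}\le2\,\Delta A\,\sqrt{C(R_A,R_A)}\le\frac{2(\Delta A)^2}{J}.
\label{general}
\end{equation}
When $A$ is one component of the spin, this is Eq.~(\ref{main}). In particular, for all $t$,
\begin{equation}
\int_0^tR(t,s)^2ds\le\rho^2,\qquad \rho^2\equiv\frac{2\Cb}{\hbar J}.
\label{rho}
\end{equation}

The mechanism is simple. A large response means a large commutator between $A(t)$ and some combination $S(k)$ of earlier spins. That combination must then fluctuate strongly. By self-consistency the field $\Xi(k)$ fluctuates strongly too, and the large response passes those fluctuations back to $A(t)$.

For comparison, classical white noise of strength $2\gamma T$ in Eq.~(\ref{bessel}) would give $2\gamma T\|R_A\|^2\le(\Delta A)^2$. For the purpose of this bound the other rotors act as white noise of strength $\hbar J/2$, even at $T=0$.

\subsection{Diagrammatic expansion in $u$}
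\label{sec:diag}

Write the spins on the two branches of the contour as $\mathbf S\pm\hbar\hat{\mathbf S}/2$. The difference between the quartic potentials on the two branches, divided by $\hbar$, is
\begin{equation}
2u\,\mathbf S^2\,(\mathbf S\cdot\hat{\mathbf S})+\tfrac12u\,\hbar^2\,\hat{\mathbf S}^2\,(\mathbf S\cdot\hat{\mathbf S}).
\label{vertices}
\end{equation}
The first term is the vertex of a classical Langevin theory. The second is the quantum vertex. Apart from the given kernel $\nu$, it is the only source of explicit $\hbar$ in the diagrams for $C$ and $R$. Each leg $\hat S(s)$ is contracted with a later spin and produces a response line $R(t_j,s)$. A classical vertex has one such leg and a quantum vertex has three.

To second order in the skeleton expansion, the self energy consists of the Hartree term and the term $\kappa G^3$, where $\kappa=8(M+2)u^2$. For $t>t'$ the equations are
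\begin{align}
\mathcal LR(t,t')&=\int ds\,\Sigma(t,s)R(s,t')+Q_R(t,t'),\label{eqR}\\
\mathcal LC(t,t')&=\int ds\left[\Sigma(t,s)C(s,t')+\Gamma(t,s)R(t',s)\right]+Q_C(t,t').\label{eqC}
\end{align}
Here $\mathcal L=g^{-1}\partial_t^2+m^2+2(M+2)uC(t,t)$. The kernels $\Sigma=\eta+J^2R+3\kappa C^2R$ and $\Gamma=\nu+J^2C+\kappa C^3$, with products taken pointwise, have the classical form. The quantum terms are
\begin{align}
Q_R(t,t')&=-\frac{\kappa\hbar^2}{4}\int ds\,R(t,s)^3R(s,t'),\label{QR}\\
Q_C(t,t')&=-\frac{\kappa\hbar^2}{4}\int ds\left[R(t,s)^3C(s,t')+3C(t,s)R(t,s)^2R(t',s)\right].\label{QC}
\end{align}
These equations have the structure of those studied by KCY. The numerical prefactors will not matter.

The inequalities of section \ref{sec:ineq} also hold for any solution of these truncated equations in which $G$ is a positive kernel. The equations are exact for a harmonic rotor with operator $\mathcal L$, coupled to a Gaussian field whose covariance is that of Eq.~(\ref{site}) plus $\kappa G^3$. By Schur's product theorem $G^3$ is a positive kernel, so $D\ge J^2C$ is still true. In this case $\Cb$ denotes the supremum for the truncated solution.

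\section{Paramagnetic phase}
\label{sec:para}

For a stationary solution, Eq.~(\ref{contract}) becomes $[1-J^2|R(\omega)|^2]\,C(\omega)\ge0$. The glass transition occurs where $JR(\omega=0)$ reaches one \cite{SZ,HSM}. The constant in Eq.~(\ref{contract}) is therefore the best possible.

To test Eq.~(\ref{main}), take $u=0$, $m^2>2J$ and no bath. The eigenvalues $j$ of the exchange matrix have density $p(j)=(4J^2-j^2)^{1/2}/2\pi J^2$, and the corresponding modes have frequencies $\omega_j=[g(m^2-j)]^{1/2}$. The response is a sine transform, and Plancherel's theorem gives
\begin{equation}
R(t)=g\int dj\,p(j)\frac{\sin\omega_jt}{\omega_j},\qquad
\int_0^\infty R(t)^2dt=\pi g\int dj\,\frac{p(j)^2}{\omega_j}.
\end{equation}
Start the rotors in their uncoupled ground states and let $m^2/J\to\infty$. Then $\omega_j/\omega_0\to1$, and $C(t,t)$ equals $\hbar g/2\omega_0$ to leading order. Since $\int p^2dj=8/3\pi^2J$,
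\begin{equation}
\frac{\hbar J}{C(t,t)}\int_0^\infty R(t)^2dt\ \longrightarrow\ \frac{16}{3\pi}\simeq1.70 .
\end{equation}
Thus the constant $2$ in Eq.~(\ref{main}) cannot be replaced by anything smaller than $16/3\pi$.

\section{Glassy Phase}
\label{sec:glass}

We now draw the consequences for slow dynamics. We do not assume weak ergodicity breaking, monotonic decay, ultrametricity, or any relation between $R$ and $C$.

\subsection{Weak long term memory and the quantum vertex}
\label{sec:vertex}

Equation (\ref{rho}) already contains a form of weak long term memory. The average of $|R(t,\cdot)|$ over any interval of length $\tau$ is at most $\rho/\sqrt\tau$, wherever the interval lies.

To use this, choose any time scale $\tau$ and split the response into slow and fast parts,
\begin{equation}
R_S(t,s)=\frac1\tau\int_s^\infty ds'\,e^{-(s'-s)/\tau}R(t,s'),\qquad R_F=R-R_S .
\end{equation}
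Both parts are causal. Any aging piece that varies slowly on the scale $\tau$ is contained in $R_S$.

In Fourier space the two filters are $1/(1+i\omega\tau)$ and $i\omega\tau/(1+i\omega\tau)$, and each has modulus at most one. Hence $R_S(t,\cdot)$ and $R_F(t,\cdot)$ both have norm at most $\rho$. The Cauchy-Schwarz inequality and the bound $|R|\le2\Cb/\hbar$ give
\begin{equation}
|R_S(t,s)|\le\frac{\rho}{\sqrt{2\tau}},\qquad |R_F(t,s)|\le\frac{4\Cb}{\hbar}.
\label{sup}
\end{equation}

Consider a quantum vertex at time $s$ whose response legs end at arbitrary times $t_1,t_2,t_3$. With $R^j=R(t_j,s)$,
\begin{equation}
R^1R^2R^3-R_F^1R_F^2R_F^3=R_S^1R^2R^3+R_F^1R_S^2R^3+R_F^1R_F^2R_S^3 .
\end{equation}
In each term we bound the slow factor by Eq.~(\ref{sup}), and the integral of the other two by $\rho^2$. This gives
\begin{equation}
\hbar^2\int ds\,\left|R^1R^2R^3-R_F^1R_F^2R_F^3\right|\le\frac{3\hbar^2\rho^3}{\sqrt{2\tau}}
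=\frac{6\Cb^2}{J}\sqrt{\frac{\tau_Q}{\tau}}\equiv\delta_\tau .
\label{vertex}
\end{equation}
The same reasoning bounds the whole vertex:
\begin{equation}
\hbar^2\int ds\,|R^1R^2R^3|\le\frac{4\Cb^2}{J},\qquad
\hbar^2\int ds\,|R_F^1R_F^2R_F^3|\le\frac{8\Cb^2}{J}.
\label{whole}
\end{equation}
Equation (\ref{vertex}) states that the slow response decouples from the quantum vertex, uniformly in all the times involved.

We apply this first at order $u^2$. Let $Q_C^F$ and $Q_R^F$ be the terms (\ref{QC}) and (\ref{QR}) with $R_F$ on the three response legs of the vertex at $s$. Let $M_h(s)=\int R(s,t')h(t')\,dt'$ be the magnetization induced by an arbitrary field $h$. Then
\begin{equation}
|Q_C-Q_C^F|\le\kappa\Cb\,\delta_\tau,\qquad
\left|\int dt'\,(Q_R-Q_R^F)(t,t')\,h(t')\right|\le\frac{\kappa}{4}\,\delta_\tau\,\sup_{s\le t}|M_h(s)| .
\label{irrel}
\end{equation}
These are to be compared with terms such as $m^2C$ and $m^2M_h$ in the same equations. This is the irrelevance found by KCY, now valid for every solution and with an explicit rate.

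At higher order, take any skeleton diagram in the equation for $C(t,t')$ with $t>t'$. The vertex at $t$ is the latest one. It must be classical, since a quantum vertex there would need response lines to still later times. Suppose that the remaining vertices are $n_c$ classical and $n_q\ge1$ quantum ones, and that there are $\ell$ correlation lines.

Take absolute values and bound each correlation line by $\Cb$. Response lines run forward in time, so they form no closed loops. There is therefore a vertex at which no response line from an earlier vertex ends. Its time appears only in its own response legs, and we can integrate over it and repeat. A classical vertex contributes at most $\chi_*=\sup_{t\le t_f}\int|R(t,s)|\,ds$. A quantum vertex is bounded by Eq.~(\ref{whole}).

Now replace $R$ by $R_F$ at the quantum vertices one at a time. Apart from its combinatorial factor and its power of $u$, the diagram changes by at most
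\begin{equation}
n_q\,\delta_\tau\left(8\Cb^2/J\right)^{n_q-1}\chi_*^{\,n_c}\,\Cb^{\,\ell}.
\label{allorders}
\end{equation}
The diagrams for $R$ are treated in the same way after integrating against $h$, with one extra factor of $\sup|M_h|$. The constant $\chi_*$ is the one that controls the purely classical diagrams. We have not shown that it stays bounded as $t_f\to\infty$. It does not appear at order $u^2$, and it is not needed in sections \ref{sec:rpg}--\ref{sec:stat}.

KCY also found that the surviving quantum terms shift a coefficient. This is the only step for which we need extra input, namely that $R$ decays at large time differences. Define
\begin{equation}
\mu(t)=\frac{\kappa\hbar^2}{4}\int ds\,R(t,s)^3,\qquad
r_\theta=\sup_{s<t-\theta}|R(t,s)|,\qquad
w_\theta=\sup_{t-\theta\le s\le t}|C(s,t')-C(t,t')| .
\end{equation}
By Eq.~(\ref{whole}), $|\mu(t)|\le\kappa\Cb^2/J$. Let $t-t'>\theta$, and split the first integral in Eq.~(\ref{QC}) at $s=t-\theta$. In the second integral $s<t'$, so one factor $|R(t,s)|$ is at most $r_\theta$. Using $\hbar^2\rho^2=2\hbar\Cb/J$, we find
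\begin{equation}
|Q_C(t,t')+\mu(t)C(t,t')|\le\frac{\kappa\Cb^2}{J}\left(\tfrac52\hbar r_\theta+w_\theta\right).
\label{mass}
\end{equation}
The same splitting applies to $Q_R$, with $M_h$ in place of $C(\cdot,t')$. Suppose that $r_\theta\to0$ at large $\theta$, at any rate, and consider a regime in which $C$ and $M_h$ vary slowly in $t$. There Eqs.~(\ref{eqR}) and (\ref{eqC}) reduce to the classical equations with $m^2\to m^2+\mu(t)$.

\subsection{Reparametrization scaling of the aging modes}
\label{sec:rpg}

To go beyond diagrams we need a definition of the aging degrees of freedom that presupposes nothing about the solution. The correlation supplies one. It is a continuous positive kernel on $[0,t_f]$, so it has orthonormal eigenfunctions
\begin{equation}
C\phi_a=c_a\phi_a,\qquad \sum_ac_a\le M\Cb\,t_f .
\end{equation}
These are the Karhunen-Lo\`eve modes of the spin history. The operators $Y_a=S(\phi_a)/\sqrt{c_a}$ have unit mean square. We call a mode an aging mode if $c_a\gg\hbar/J$.

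This agrees with the usual notion whenever the latter applies. A stationary piece with a bounded spectrum gives eigenvalues that remain bounded as $t_f$ grows. If instead the average of $C$ over $I\times I$ is $q$, for some interval $I$ of length $\tau$, the variational principle gives an eigenvalue of at least $q\tau$. Under the rescaling $t\to bt$, with the R$p$G dimensions of Refs.~\cite{KC,KCY}, the aging eigenvalues grow like $b$ and the matrix elements $R_{ab}=(\phi_a,R\phi_b)$ stay fixed.

Taking the expectation of Eq.~(\ref{contract}) in $\phi_a$ gives
\begin{equation}
\sum_bc_bR_{ab}^2\le\frac{c_a}{J^2},\qquad\text{and hence}\qquad
|R_{ab}|\le\frac1J\sqrt{\frac{c_a}{c_b}} .
\label{scaling}
\end{equation}
Between modes with comparable eigenvalues, the response is at most of order $1/J$, however old the system is. The scaling dimension that the R$p$G analysis assumes for $R$ is thus an exact upper bound on the size of the response within the aging modes.

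\subsection{Modified QFDT}
\label{sec:fdt}

The commutator of two modes is $\av{[S(\phi_a),S(\phi_b)]}=-i\hbar(R_{ab}-R_{ba})$. From Eq.~(\ref{scaling}),
\begin{equation}
F_{ab}\equiv\tfrac12\left|\av{[Y_a,Y_b]}\right|\le\frac{\hbar}{2J}\left(\frac1{c_a}+\frac1{c_b}\right).
\label{F}
\end{equation}

The quantity $F_{ab}$ is the ratio of dissipation to fluctuation. To see this, take a stationary state, and let $\phi_a$ and $\phi_b$ be the cosine and sine of frequency $\omega$. Then $c_a=c_b=C(\omega)$ and $F_{ab}=\hbar|{\rm Im}\,R(\omega)|/C(\omega)$. In equilibrium the quantum fluctuation dissipation theorem (QFDT) sets this equal to $\tanh(\hbar\omega/2T)$.

Cugliandolo and Lozano proposed that out of equilibrium the same form holds with $T$ replaced by $T_{\rm eff}$ \cite{CL}. This reduces to the classical OEFDR, $F=\hbar\omega/2T_{\rm eff}$, provided that $T_{\rm eff}$ does not vanish as fast as $\omega$. Equation (\ref{F}) removes that proviso. For any two modes with eigenvalues at least $c>\hbar/J$, we have $F_{ab}\le\hbar/Jc$. The power series of ${\rm artanh}$ then gives
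\begin{equation}
0\le\frac{{\rm artanh}\,F_{ab}}{F_{ab}}-1\le\frac{F_{ab}^2}{3(1-F_{ab}^2)}\le\frac13\,\frac{\hbar^2}{J^2c^2-\hbar^2}.
\label{tanh}
\end{equation}
On the aging modes, the effective temperatures defined by the quantum and classical relations therefore agree to relative order $(\hbar/Jc)^2$. The bath temperature does not enter this estimate.

\subsection{Classical statistics in the aging regime}
\label{sec:stat}

So far we have considered two-time functions. All Keldysh ordered correlations and responses are contained in
\begin{equation}
Z[\lambda,h]=\av{W[h-\hbar\lambda/2]^\dagger\,W[h+\hbar\lambda/2]} .
\end{equation}
This is the closed time path average of $\exp[i\int\boldsymbol\lambda\cdot\mathbf S\,dt]$ in the field $h$, where $\mathbf S$ is the mean of the two branches. In a classical theory $Z$ is the Fourier transform of a probability distribution. In a quantum theory its transform is only a quasi-probability, and can be negative \cite{NK,HC}. We now show that on the aging modes $Z$ is close to the transform of a true probability.

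Choose $d$ sources $\lambda_1,\dots,\lambda_d$, scaled so that each $S(\lambda_a)$ is dimensionless, and write $y\cdot\lambda=\sum_ay_a\lambda_a$. Define
\begin{equation}
\epsilon^2=\hbar^2\sum_{a=1}^d\|\lambda_a\|_D^2 .
\end{equation}
Couple each $S(\lambda_a)$ to an ideal detector \cite{NK}, and give the detectors the wave function $\psi(x)=(2\pi\sigma^2)^{-d/4}e^{-|x|^2/4\sigma^2}$. Their readings $Y\in\mathbb R^d$ have the distribution
\begin{equation}
P_h(Y)=\av{K(Y)^\dagger K(Y)}\ge0,\qquad
K(Y)=\int\frac{d^dx}{(2\pi)^{d/2}}\,\psi(x)\,e^{-ix\cdot Y}\,W[h+\hbar\,x\cdot\lambda].
\end{equation}

In the Fourier transform of $P_h$, the integral over $Y$ sets the variables in $K$ and $K^\dagger$ equal to $z+y/2$ and $z-y/2$. The product $\psi(z+y/2)\psi(z-y/2)$ equals $e^{-|y|^2/8\sigma^2}\psi(z)^2$. Hence
\begin{equation}
\int d^dY\,e^{iy\cdot Y}P_h(Y)=e^{-|y|^2/8\sigma^2}\int d^dz\,\psi(z)^2\,Z[y\cdot\lambda,\ h+\hbar\,z\cdot\lambda].
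\label{detector}
\end{equation}
Setting $y=0$ shows that $P_h$ is normalized. The prefactor is the imprecision of the detectors, and the random field $\hbar\,z\cdot\lambda$ is their back action.

Apply Eq.~(\ref{second}) to the unitary operator $B=W[h-\hbar\,y\cdot\lambda/2]^\dagger W[h+\hbar\,y\cdot\lambda/2]$, with the shift $\hbar\,z\cdot\lambda$. The weight $\psi(z)^2$ is even in $z$, and the components of $z$ are independent with variance $\sigma^2$. The back action therefore changes $Z$ by at most
\begin{equation}
\int d^dz\,\psi(z)^2\,\|\hbar\,z\cdot\lambda\|_D^2=\sigma^2\epsilon^2 .
\end{equation}
Since $|Z|\le1$, the imprecision changes it by at most $|y|^2/8\sigma^2$. With the choice $\sigma^2=1/\epsilon$ we arrive at
\begin{equation}
\left|\,Z[y\cdot\lambda,h]-\int d^dY\,e^{iy\cdot Y}P_h(Y)\right|\le\epsilon\left(1+\frac{|y|^2}{8}\right).
\label{classical}
\end{equation}
This holds for all $y$ and for every applied field $h$. It involves no expansion in $u$.

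It remains to bound $\epsilon$. For the modes $Y_a$ we take $\lambda_a=\phi_a/\sqrt{c_a}$. From $(\phi_a,k)^2\le C(k,k)/c_a$ and Eq.~(\ref{selfcons}) we get $\|\lambda_a\|_D\le1/Jc_a$, so that
\begin{equation}
\epsilon^2\le\frac{\hbar^2}{J^2}\sum_{a=1}^d\frac1{c_a^2}.
\label{eps}
\end{equation}
For a fixed number of modes with eigenvalues at least $c$, the error is $O(\hbar/Jc)$. In the R$p$G limit it falls as $1/b$.

We may also take every mode with $c_a\ge c$ at once. Using $\sum c_a^{-2}\le c^{-3}\sum c_a$,
\begin{equation}
\epsilon^2\le\frac{\hbar^2}{J^2}\,\frac{M\Cb\,t_f}{c^3}.
\end{equation}
All the modes whose eigenvalues grow faster than $t_f^{1/3}$ are thus jointly classical.

Modes above a threshold also account for ordinary time averages. Let $\lambda_a$ equal $1/(\tau\sqrt{\Cb})$ in one spin component on a window of length $\tau$, and zero elsewhere. The $d$ windows may be placed anywhere. Let $\lambda_a'$ be the projection of $\lambda_a$ onto the modes with eigenvalue at least $c$. Expanding in eigenfunctions gives $C(\lambda_a-\lambda_a',\lambda_a-\lambda_a')\le c\|\lambda_a\|^2$ and $\|\lambda_a'\|_D^2\le\|\lambda_a\|^2/J^2c$. We have $\|\lambda_a\|^2=1/\tau\Cb$, so the choice $c=\hbar/J$ yields
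\begin{equation}
\av{[S(\lambda_a)-S(\lambda_a')]^2}\le\frac{\tau_Q}{\tau},\qquad
\epsilon^2\le d\,\frac{\tau_Q}{\tau},
\label{windows}
\end{equation}
where $\epsilon$ refers to the sources $\lambda'_a$. For $\tau\gg\tau_Q$, the time averaged spins thus agree in mean square with variables whose joint Keldysh statistics are classical. The time $\tau_Q=\hbar/J\Cb$ is the same one that appeared in the vertex bound (\ref{vertex}).

\section{Discussion}
\label{sec:disc}

We have shown that the classical character of aging in the rotor glass follows from self-consistency and the uncertainty relation. A spin can only have a large slow component if its neighbors have one too. Their slow fluctuations then dephase it. The irrelevance of the quantum vertex, Eq.~(\ref{vertex}), no longer rests on an ansatz. The R$p$G scaling and the classical form of the OEFDR become the inequalities (\ref{scaling}) and (\ref{tanh}). The classical description extends to the full generating functional, at arbitrary $u$, through Eq.~(\ref{classical}). None of this needs a bath or a nonzero temperature.

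KCY left open the case of $SU(2)$ spins, whose components do not commute. Sections \ref{sec:shift}, \ref{sec:ineq} and \ref{sec:rpg}--\ref{sec:stat} never use the form of $H_R$ or the commutation relations of $\mathbf S$. They use only the linear coupling to a Gaussian field with $D\ge J^2C$. The infinite range Heisenberg and transverse field Ising models reduce to single site problems of this type \cite{BM,BP}, and their spins have fixed length, so $\Cb$ is finite. These results therefore apply to them unchanged, including spin $1/2$. In particular, the aging modes of all three components of a Heisenberg spin have a joint classical distribution, to the accuracy (\ref{eps}).

At $T>0$ the bath gives a second route, which does not require infinite range interactions. On an arbitrary lattice, regard all the rotors as one system and take $D=\nu$. For an ohmic bath $\nu(\omega)\ge2\gamma Te^{-|\omega|/\Lambda}$. Sources with frequencies below $\Lambda$ then obey Eq.~(\ref{classical}) with $\epsilon^2\le e\hbar^2\sum_a\|\lambda_a\|^2/2\gamma T$, and no projection is needed. This is the familiar thermal decoherence of coarse grained histories \cite{GH}. That estimate is empty at $T=0$ or $\gamma=0$, where Eqs.~(\ref{eps}) and (\ref{windows}) still apply.

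Our results have limits. They constrain every solution of the single site problem, but they do not show that a given solution ages, and they do not determine the function $X[C]$. We obtained closed equations with a renormalized coefficient only at order $u^2$, and only when $R$ decays at large time differences. Beyond that order, the diagrammatic bound (\ref{allorders}) is uniform in time only if $\chi_*$ is bounded. Finally, at $T=0$ we control the higher correlations of the projected averages $S(\lambda')$, while for the unprojected averages we have only the mean square statement in Eq.~(\ref{windows}). Removing the projection, and finding a substitute for Eq.~(\ref{selfcons}) in finite dimensions at $T=0$, are natural next steps.

\appendix
\section{Bound on the equal time correlation}

Consider Eq.~(\ref{ham}) with $u>0$, a finite number of rotors and finitely many bath oscillators. For $T>0$ the quantity $\mathcal F={\rm Tr}\,\varrho H+T\,{\rm Tr}\,\varrho\ln\varrho$ is conserved, where $\varrho$ is the density matrix of the whole system. Let $e_0$ be the initial energy of one rotor and $F_B$ the free energy of the uncoupled baths. The exchange and coupling terms have zero initial mean, and the rotor entropy is non-negative. Hence $\mathcal F\le F_B+Ne_0$.

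Let $H'=H-(u/4)\sum_i(\mathbf S_i^2)^2$, and let $F'$ be its equilibrium free energy. The Gibbs variational principle gives, at every time,
\begin{equation}
\frac u4\sum_i\av{(\mathbf S_i^2)^2}\le F_B+Ne_0-F' .
\end{equation}

To bound $F'$ from below, note that the exchange term is at least $-(\|J\|/2)\sum_i\mathbf S_i^2$, where $\|J\|$ is the norm of the exchange matrix. Completing the squares in the bath leaves displaced oscillators and a term $-\eta_0\mathbf S_i^2/2$. For each fixed value of the spins, the displaced oscillators have the undisplaced spectrum. By H\"older's inequality for traces, their partition function along any imaginary time path of the spins is at most $e^{-F_B/T}$. The path integral over the spins has positive weights, so $F'\ge F_B+Nf_*$. Here $f_*$ is the free energy of one uncoupled rotor in the potential
\begin{equation}
\tfrac12\left(m^2-\|J\|-\eta_0\right)\mathbf S^2+\tfrac14u\,(\mathbf S^2)^2 ,
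\end{equation}
and it is finite.

The bound involves the bath only through $\eta_0$, and $\|J\|\to2J$ as $N\to\infty$. Since the average of $\av{\mathbf S_i^2}$ over sites and disorder is $MC(t,t)$, we conclude that
\begin{equation}
\Cb\le\frac2M\sqrt{\frac{e_0-f_*}{u}} .
\end{equation}
At $T=0$, or without a bath, the same argument applies with ground state energies in place of free energies.

\end{document}
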